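\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{An elementary proof of logarithmic stability for a time dependent potential in the wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Ben A\"{\i}cha's logarithmic stability estimates for the recovery of a potential $q(t,x)$ in the wave equation, in dimension $n\geq2$. Narrow plane pulses and Green's formula control the Fourier transform of the difference of two potentials at spacelike frequencies. The binomial theorem then controls it on a large ball. No X-ray transform, analytic continuation theorem or Carleman estimate is needed. The potentials are never differentiated, so the $H^{-1}$ estimate holds for all bounded potentials.

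\smallskip\noindent
\textbf{Keywords:} Inverse problems, wave equation, time dependent potential, Dirichlet-to-Neumann map, plane waves, logarithmic stability.
\end{abstract}

\section{Introduction}
\subsection{Statement of the problem}

Fix $T>0$ and a smooth bounded domain $\Omega\subset\R^n$, $n\geq2$. Write $Q=(0,T)\times\Omega$, $\Sigma=(0,T)\times\p\Omega$ and $\Box=\p_t^2-\Delta$. For a real potential $q\in L^\infty(Q)$, consider the problem
\begin{equation}\label{ibvp}
\left\{\begin{array}{ll}
(\Box+q)u=0&\text{in }Q,\\
u(0,\cdot)=g_0,\quad \p_tu(0,\cdot)=g_1&\text{in }\Omega,\\
u=f&\text{on }\Sigma.
\end{array}\right.
\end{equation}
The Dirichlet-to-Neumann map $\Lambda_q$ sends $f$ to the outward normal derivative $\p_\nu u$ of the solution with $g_0=g_1=0$. The question is how close two potentials must be when their maps are close.

Uniqueness goes back to Rakesh and Symes \cite{RS} when $q$ is independent of time. For time dependent $q$, it was obtained by Stefanov \cite{St} from scattering data, and by Ramm and Sj\"ostrand \cite{RSj} from boundary data for all times. On a finite time interval, part of $Q$ is hidden by the finite speed of propagation. Ramm and Rakesh \cite{RR} recovered $q$ in a subregion, and Isakov \cite{Is} recovered it everywhere by varying the initial data too. Kian \cite{K17} proved uniqueness for bounded potentials from partial data.

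Ben A\"{\i}cha \cite{BA} proved logarithmic stability in the settings of \cite{RR} and \cite{Is}, and in an intermediate one. Related estimates are due to Salazar \cite{Sa}, who builds on Begmatov \cite{Be}, to Kian \cite{K16}, to Bellassoued and Ben A\"{\i}cha \cite{BB}, and to Stefanov and Yang \cite{SY}. These works use geometric optics solutions to estimate integrals along light rays, which determine the Fourier transform in a cone. They leave the cone by quantitative analytic continuation. For formally determined problems with other data, Krishnan, Rakesh and Senapati \cite{KRS} and Filippas and Oksanen \cite{FO} obtain Lipschitz stability by Carleman estimates.

We reprove the three theorems of \cite{BA}, simplifying both halves of the argument.

First, we replace oscillating beams by plane pulses of width $\delta$, which solve the free equation exactly. The scattered wave is small just because a pulse spends time $\delta$ at each point. The squares of the translated pulses form a partition of unity, so adding their contributions gives the Fourier transform directly, without concentrating on rays.

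Second, we replace the analytic continuation theorem, which is quoted in \cite[Lemma 3.4]{BA}, by the expansion of $1=(y+(1-y))^{2N}$. Half of this sum is exponentially small, and the other half shifts frequencies into the cone (Lemma \ref{binomial}).

Several ingredients are borrowed. Plane pulses with a variable delay are used in \cite{St,KRS}. Estimating a remainder through its time primitive is the device of \cite{RS}, also used in \cite{BA}. Putting the Fourier exponential into one of the two waves is standard; see for instance \cite{K17}. Polynomial approximation is a known route to stable extrapolation \cite{DT,IN}, and cutting a binomial expansion of $1$ in half is familiar from the construction of Daubechies' wavelets \cite{Str}.

The only facts about the wave equation that we quote concern the direct problem; see \cite[Theorem 2.1]{LLT} and \cite[Theorem A.2]{BCY}.

\begin{lemma}\label{direct}
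Let $q\in L^\infty(Q)$, $F\in L^2(Q)$ and $(f,g_0,g_1)\in H^1(\Sigma)\times H^1(\Omega)\times L^2(\Omega)$, with $f(0,\cdot)=g_0|_{\p\Omega}$. Then \eqref{ibvp}, with right-hand side $F$ in place of $0$, has a unique solution
$u\in C([0,T];H^1(\Omega))\cap C^1([0,T];L^2(\Omega))$, and $\p_\nu u\in L^2(\Sigma)$. In these spaces $u$ and $\p_\nu u$ depend continuously on $(F,f,g_0,g_1)$. If $q$, $f$, $g_0$ and $g_1$ vanish, then
\begin{equation}\label{energy}
\|\p_tu(t)\|_{L^2(\Omega)}\leq\int_0^t\|F(t')\|_{L^2(\Omega)}\,dt'.
\end{equation}
\end{lemma}

\subsection{Main results}

Throughout, $q_1,q_2\in L^\infty(Q)$ satisfy $\|q_j\|_{L^\infty(Q)}\leq M$, and $C$ denotes constants depending only on $\Omega$, $M$, $T$ and $n$. Operator norms refer to the spaces in Lemma \ref{direct} and are taken over compatible data. The space $H^{-1}(U)$ is the dual of $H_0^1(U)$, and $H^{s+1}(Q)$ is normed as the space of restrictions of $H^{s+1}(\R^{1+n})$. We read $|\log0|^{-1}$ as $0$.

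For the first two theorems we assume, as in \cite{BA}, that $\overline\Omega\subset\{|x|\leq r/2\}$ and $T>2r$. We set
\[
Q_\sharp=\{(t,x)\in Q:\ |x|<t-r/2\},\qquad
Q_*=\{(t,x)\in Q_\sharp:\ |x|<T-r/2-t\}.
\]

\begin{theorem}\label{T1}
Suppose that $q_1=q_2$ in $Q\setminus Q_*$, and put $\gamma=\|\Lambda_{q_1}-\Lambda_{q_2}\|$. Then, for any $\mu_1\in(0,1)$,
\begin{equation}\label{est1}
\|q_1-q_2\|_{H^{-1}(Q_*)}\leq C\big(\gamma^{\mu_1}+|\log\gamma|^{-1}\big).
\end{equation}
If also $\|q_j\|_{H^{s+1}(Q)}\leq M$ for $j=1,2$ and some $s>n/2$, then, with $\mu_2=1/(n+4)$,
\begin{equation}\label{est2}
\|q_1-q_2\|_{L^\infty(Q_*)}\leq C\big(\gamma+|\log\gamma|^{-1}\big)^{\mu_2}.
\end{equation}
\end{theorem}

Observing the final state enlarges the region. Still with $g_0=g_1=0$, let
\[
\mathscr R_q:\ f\longmapsto\big(\p_\nu u,\,u(T),\,\p_tu(T)\big)\in L^2(\Sigma)\times H^1(\Omega)\times L^2(\Omega).
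\]

\begin{theorem}\label{T2}
Suppose that $q_1=q_2$ in $Q\setminus Q_\sharp$. Then both assertions of Theorem \ref{T1} hold with $Q_\sharp$ in place of $Q_*$ and with $\gamma=\|\mathscr R_{q_1}-\mathscr R_{q_2}\|$.
\end{theorem}

To reach all of $Q$, let the initial data vary as well, and set
\[
\mathcal I_q:\ (f,g_0,g_1)\longmapsto\big(\p_\nu u,\,u(T),\,\p_tu(T)\big).
\]

\begin{theorem}\label{T3}
For any $T>0$, both assertions of Theorem \ref{T1} hold with $Q$ in place of $Q_*$ and with $\gamma=\|\mathcal I_{q_1}-\mathcal I_{q_2}\|$.
\end{theorem}

\begin{corollary}[Uniqueness]
In each of the three settings, $\gamma=0$ implies $q_1=q_2$ almost everywhere.
\end{corollary}

These statements contain Theorems 1--3 of \cite{BA}, where the potentials are $C^1$ and the exponents are unspecified. The logarithmic rate in \eqref{est1} is the same as there. The proofs of Lemmas 2.2 and 3.2 in the arXiv version of \cite{BA} use a bound on the first derivatives of the potentials, whereas our constant in \eqref{est1} involves only their $L^\infty$ bound.

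Section \ref{S2} introduces the pulses, and Section \ref{S3} proves Theorem \ref{T1}. Sections \ref{S4} and \ref{S5} give the small changes needed for Theorems \ref{T2} and \ref{T3}.

\section{Plane wave solutions}\label{S2}

Fix a real $\phi\in C_0^\infty((0,1))$ with $\int\phi^2=1$. For $\omega\in\mathbb S^{n-1}$, $0<\delta\leq1$ and $p\in\R$, define the pulse
\[
a(t,x)=a_p(t,x)=\delta^{-1/2}\phi\Big(\frac{t+x\cdot\omega-p}{\delta}\Big).
\]
It is supported where $p<t+x\cdot\omega<p+\delta$, and it satisfies $\nabla a=\omega\,\p_ta$ and $\Box a=0$. Integrating first in $t$, we get
\begin{equation}\label{size}
\int_\R|a(t,x)|\,dt\leq\delta^{1/2},\qquad
\|a\|_{L^2(Q)}+\|a\|_{L^2(\Sigma)}+\delta\|a\|_{H^1(\Sigma)}\leq C.
\end{equation}

\begin{lemma}\label{pulse}
For $j=1,2$, let $u_j=a+R_j$ be the solution of $(\Box+q_j)u_j=0$ with the same initial and Dirichlet data as $a$. Then $\|R_j\|_{L^2(Q)}\leq C\delta^{1/2}$.
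\end{lemma}

\begin{proof}
The function $R_j$ has zero initial and Dirichlet data, and $\Box R_j=-q_j(a+R_j)$. Hence $W(t)=\int_0^tR_j\,dt'$ also has zero data, and $\Box W=-\int_0^tq_j(a+R_j)\,dt'$. Applying \eqref{energy} to $W$ and using the first bound in \eqref{size}, we find
\[
\|R_j(t)\|_{L^2(\Omega)}=\|\p_tW(t)\|_{L^2(\Omega)}
\leq TM\Big(|\Omega|^{1/2}\delta^{1/2}+\int_0^t\|R_j(t')\|_{L^2(\Omega)}\,dt'\Big).
\]
Gronwall's inequality gives the claim.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{S3}

Let $q=q_2-q_1$, extended by zero outside $Q$. Since $|q|\leq2M$, both estimates are trivial if $\gamma>18^{-5}$. Otherwise take any $\eps>0$ with $\gamma\leq\eps\leq18^{-5}$. We shall prove, under the respective hypotheses, that
\begin{equation}\label{goal}
\|q\|_{H^{-1}(\R^{1+n})}\leq C|\log\eps|^{-1},\qquad
\|q\|_{L^\infty(Q)}\leq C|\log\eps|^{-1/(n+4)}.
\end{equation}
Restriction to an open set does not increase the $H^{-1}$ norm. So the theorem follows by taking $\eps=\gamma$, or by letting $\eps\to0$ if $\gamma=0$.

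Set $\delta=\eps^{2/5}$ and $J=(r/2,\,T-r/2)$. By the definition of $Q_*$, for every $\omega\in\mathbb S^{n-1}$,
\begin{equation}\label{support}
q(t,x)=0\quad\text{unless}\quad t+x\cdot\omega\in J.
\end{equation}
We begin with the information carried by one pulse.

\begin{lemma}\label{one}
If $(p,p+\delta)\subset J$, $\xi\in\R^n$ and $\tau=\omega\cdot\xi$, then
\begin{equation}\label{onepulse}
\Big|\int_Qq\,a_p^2\,e^{-i(t\tau+x\cdot\xi)}\,dx\,dt\Big|\leq C(1+|\xi|^2)\,\eps^{1/5}.
\end{equation}
\end{lemma}

\begin{proof}
Let $v=a\,e^{-i(t\tau+x\cdot\xi)}$ and, with the notation of Lemma \ref{pulse}, let $w=u_1-u_2=R_1-R_2$. Since $\Box a=0$ and $\tau\p_ta-\xi\cdot\nabla a=0$, we have
\[
\Box v=(|\xi|^2-\tau^2)v,\qquad \Box w=qa+q_2R_2-q_1R_1.
\]
As $w$ has zero initial and Dirichlet data, Green's formula reads
\begin{equation}\label{green}
\int_Q(v\,\Box w-w\,\Box v)\,dx\,dt
=\int_\Omega(v\,\p_tw-w\,\p_tv)\big|_{t=T}\,dx-\int_\Sigma v\,\p_\nu w\,d\sigma\,dt=:B.
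\end{equation}
(To justify it, approximate $\Box w$ in $L^2(Q)$ by functions in $C_0^\infty(Q)$ and use Lemma \ref{direct}.) Therefore
\[
\int_Qqav\,dx\,dt=B+\int_Q\big(q_1R_1-q_2R_2+(|\xi|^2-\tau^2)(R_1-R_2)\big)v\,dx\,dt.
\]
Since $|v|=|a|$, Lemma \ref{pulse} and \eqref{size} give
\begin{equation}\label{general}
\Big|\int_Qqav\,dx\,dt\Big|\leq|B|+C(1+|\xi|^2)\,\delta^{1/2}.
\end{equation}
So far we have used no condition on $p$ or on the support of $q$.

On $\overline\Omega$, the phase $t+x\cdot\omega$ is at most $r/2$ when $t=0$, and at least $T-r/2$ when $t=T$. Since $(p,p+\delta)\subset J$, both $a$ and $v$ vanish near these two times. Thus $u_1$ and $u_2$ have zero initial data, $\p_\nu w=(\Lambda_{q_1}-\Lambda_{q_2})(a|_\Sigma)$, and the integral over $\Omega$ in \eqref{green} is zero. It follows that
\[
|B|\leq\eps\,\|a\|_{H^1(\Sigma)}\|a\|_{L^2(\Sigma)}\leq C\eps\delta^{-1}\leq C\eps\delta^{-2}.
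\]
As $\eps\delta^{-2}=\delta^{1/2}=\eps^{1/5}$, this proves \eqref{onepulse}.
\end{proof}

The rest of the section uses only \eqref{support}, \eqref{onepulse}, the bound $|J|\leq C$ and the a priori bounds on the potentials.

\subsection{Fourier transform}\label{S31}

Write $\widehat q(\tau,\xi)=\int q\,e^{-i(t\tau+x\cdot\xi)}\,dx\,dt$. Adding up the pulses controls $\widehat q$ in a cone.

\begin{lemma}\label{cone}
If $|\tau|\leq|\xi|$, then $|\widehat q(\tau,\xi)|\leq C(1+|\xi|^2)\,\eps^{1/5}$.
\end{lemma}

\begin{proof}
Since $n\geq2$, there is $\omega\in\mathbb S^{n-1}$ with $\omega\cdot\xi=\tau$. Let $\chi=\int a_p^2\,dp$, the integral being over those $p$ with $(p,p+\delta)\subset J$. Integrating \eqref{onepulse} over the same $p$ gives
\[
|\widehat{q\chi}(\tau,\xi)|\leq C(1+|\xi|^2)\,\eps^{1/5}.
\]
Because $\int_\R a_p^2\,dp=1$, we have $0\leq\chi\leq1$, and $\chi=1$ wherever $t+x\cdot\omega$ lies in $J$ at distance at least $\delta$ from its endpoints. By \eqref{support}, for each $x$ the function $q(1-\chi)$ thus vanishes outside two time intervals of length $\delta$. Hence $\|q-q\chi\|_{L^1}\leq4M|\Omega|\delta\leq C\eps^{1/5}$, and the lemma follows.
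\end{proof}

\subsection{Stability estimate}\label{S32}

Put $\rho=\sup_{x\in\Omega}|x|$ and $c=1/(8\rho)$. The next lemma bounds $\widehat q$ at any point by its values at distant points.

\begin{lemma}\label{binomial}
For every $(\tau,\xi)\in\R^{1+n}$, $\theta\in\mathbb S^{n-1}$ and integer $N\geq1$,
\[
|\widehat q(\tau,\xi)|\leq9^N\max_{N\leq m\leq2N}|\widehat q(\tau,\xi+mc\theta)|+2^{-N}\|q\|_{L^1}.
\]
\end{lemma}

\begin{proof}
For $x\in\Omega$ let $y=e^{-icx\cdot\theta}$, so that $|y|=1$ and $|1-y|\leq1/8$. By the binomial theorem,
\[
1=\sum_{k=0}^{2N}\binom{2N}{k}y^k(1-y)^{2N-k}.
\]
The terms with $k<N$ have total modulus at most $4^N8^{-N}=2^{-N}$. The other terms add up to a polynomial $\sum_{m=N}^{2N}b_my^m$ with
$\sum_m|b_m|\leq\sum_{k=0}^{2N}\binom{2N}{k}2^{2N-k}=9^N$.
Multiply the identity by $q\,e^{-i(t\tau+x\cdot\xi)}$ and integrate. The monomial $y^m$ yields $\widehat q(\tau,\xi+mc\theta)$, which gives the claim.
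\end{proof}

We can now prove \eqref{goal}. Let $N$ be the largest integer with $\eps^{1/5}\leq18^{-N}$. Then $N\geq1$ and $N^{-1}\leq C|\log\eps|^{-1}$. Given $|(\tau,\xi)|\leq cN$, choose $\theta\in\mathbb S^{n-1}$ with $\xi=|\xi|\theta$. For $N\leq m\leq2N$ we have
\[
|\tau|\leq cN\leq|\xi+mc\theta|\leq3cN.
\]
So Lemma \ref{cone} applies at the shifted points, and Lemma \ref{binomial} gives
\[
|\widehat q(\tau,\xi)|\leq C\big(9^NN^2\eps^{1/5}+2^{-N}\big)\leq CN^22^{-N}.
\]
Using this bound in the ball of radius $cN$ and Plancherel's theorem outside it, we obtain
\[
\|q\|_{H^{-1}(\R^{1+n})}^2\leq CN^{n+5}4^{-N}+CN^{-2}\|q\|_{L^2}^2\leq CN^{-2}.
\]
This is the first estimate in \eqref{goal}.

Under the additional hypothesis, the Sobolev embedding $H^{s+1}(Q)\subset H^{n/2+1}(Q)\subset C^{0,1/2}(\overline Q)$ gives $\|q\|_{C^{0,1/2}(\overline Q)}\leq C$. Let $z\in Q$ and $0<\eta\leq1$. Since $Q$ is a Lipschitz domain, its part within distance $\eta$ of $z$ contains a ball of radius $\eta/C$. Rescaling a fixed bump function gives $\psi\geq0$, supported in that ball, with $\int\psi=1$ and $\|\psi\|_{H^1}\leq C\eta^{-(n+3)/2}$. Hence
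\[
|q(z)|\leq\Big|\int(q(z)-q)\psi\Big|+\Big|\int q\psi\Big|
\leq C\eta^{1/2}+C\eta^{-(n+3)/2}N^{-1}.
\]
Taking $\eta=N^{-2/(n+4)}$ gives $|q(z)|\leq CN^{-1/(n+4)}$. This is the second estimate in \eqref{goal}, and Theorem \ref{T1} is proved.\qed

\section{Proof of Theorem \ref{T2}}\label{S4}

Define $q$, $\eps$ and $\delta$ as in Section \ref{S3}, now with $\gamma=\|\mathscr R_{q_1}-\mathscr R_{q_2}\|$, and take $J=(r/2,\,T+r/2)$. Then \eqref{support} holds by the definition of $Q_\sharp$, so only \eqref{onepulse} needs to be checked.

Integrating first in the direction $\omega$, we see that for every $t$
\begin{equation}\label{slice}
\|a(t)\|_{H^1(\Omega)}+\|\p_ta(t)\|_{L^2(\Omega)}\leq C\delta^{-1}.
\end{equation}
Together with \eqref{size} and $|\tau|\leq|\xi|$, this bounds the boundary term in \eqref{green}, for any $p$, by
\begin{equation}\label{Bbound}
|B|\leq C(1+|\xi|)\,\delta^{-1}\big(\|\p_\nu w\|_{L^2(\Sigma)}+\|w(T)\|_{L^2(\Omega)}+\|\p_tw(T)\|_{L^2(\Omega)}\big).
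\end{equation}
If $(p,p+\delta)\subset J$, the pulse still has zero initial data in $\Omega$. Therefore
\[
\big(\p_\nu w,\,w(T),\,\p_tw(T)\big)=(\mathscr R_{q_1}-\mathscr R_{q_2})(a|_\Sigma),
\]
and this triple has norm at most $C\eps\delta^{-1}$. Thus $|B|\leq C(1+|\xi|)\eps\delta^{-2}=C(1+|\xi|)\eps^{1/5}$, and \eqref{general} gives \eqref{onepulse}. Subsections \ref{S31} and \ref{S32} now apply unchanged.\qed

\section{Proof of Theorem \ref{T3}}\label{S5}

Take $\gamma=\|\mathcal I_{q_1}-\mathcal I_{q_2}\|$ and $J=(-\rho,\,T+\rho)$. Then \eqref{support} holds because $q$ vanishes outside $Q$. For every $p$,
\[
\big(\p_\nu w,\,w(T),\,\p_tw(T)\big)=(\mathcal I_{q_1}-\mathcal I_{q_2})\big(a|_\Sigma,\,a(0),\,\p_ta(0)\big).
\]
By \eqref{size} and \eqref{slice}, this triple again has norm at most $C\eps\delta^{-1}$. So \eqref{Bbound} and \eqref{general} give \eqref{onepulse}, and Subsections \ref{S31} and \ref{S32} finish the proof. No lower bound on $T$ was used.\qed

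\end{document}
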